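# A short proof of the uniform rate for partial quantile points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belloni and Winkler defined quantiles for a random element of a partially ordered set and derived a rate of convergence, uniform in the quantile level, for their sample versions. We give a short proof of this theorem. It is deterministic and consists of a connectedness argument and one inequality. The original proof relies on three conditions that its statement leaves out. We make them explicit and show by counterexamples that the theorem is false without them.

## 1. Introduction

A univariate quantile depends on the data only through their order. Most multivariate versions, surveyed by Serfling [6], depend on geometry as well. Belloni and Winkler [1] proposed a version that needs only a partial order. Among the points that split the observations comparable with them in proportions $\tau$ and $1-\tau$, a *partial quantile point* is one that is most likely to be comparable with an observation. Like the generalized quantiles of Einmahl and Mason [3], these points solve a constrained optimization problem. Here, however, both the objective and the constraints must be estimated.

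The main estimation result of [1], Theorem 2 there, bounds the error of the sample partial quantile points uniformly in $\tau$. The only proof we know is the original one. It uses a preliminary rate theorem for ratios of empirical probabilities and a technical lemma on approximately continuous functions, and it refers to van der Vaart and Wellner [7] for the last step.

This paper makes two contributions. First, we obtain the same rate, for both choices of slack parameter considered in [1], without these ingredients. We keep the constraints in their linear form and observe that, with no slack, they define two sets that cover the space. An arc of quantile points running from one set to the other must meet both closures. The meeting point is feasible, and comparing it with the estimator gives the rate.

Second, we clarify the hypotheses. Read word for word, the printed statement is false, so we cannot prove it in that form. We prove it under the printed conditions together with three that the original proof uses tacitly. Section 5 shows that no part of these three can be dropped. Proofs are in the appendices.

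## 2. Partial quantiles

Let $X$ take values in a set $\mathcal S$ with a partial order $\preccurlyeq$ and a metric $d$. For $x\in\mathcal S$, let
$$
L_x=P(X\preccurlyeq x),\qquad G_x=P(X\succcurlyeq x),\qquad p_x=P(X\preccurlyeq x\text{ or }X\succcurlyeq x).
$$

**Definition 1** ([1]). For $\tau\in(0,1)$, the partial quantile surface is
$$
\mathcal Q(\tau)=\{x:\ L_x\ge\tau p_x,\ G_x\ge(1-\tau)p_x\}.
$$
The maximum of $p_x$ over $\mathcal Q(\tau)$ is denoted by $p^*(\tau)$. The maximizers form the set $\mathcal Q^*(\tau)$ of partial quantile points. The comparability is $\wp=\inf_\tau p^*(\tau)$.

As in [1], the maxima are assumed to be attained and $\wp>0$. We write $\mathcal Q^*(V)=\bigcup_{t\in V}\mathcal Q^*(t)$. If $p_x>0$, then
$$
x\in\mathcal Q(t)\iff t\in I_x:=[\,1-G_x/p_x,\ L_x/p_x\,].\tag{2.1}
$$
The interval $I_x$ is nonempty because $L_x+G_x\ge p_x$.

## 3. Estimation of partial quantiles

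Let $\hat L_x,\hat G_x,\hat p_x$ be the empirical versions of $L_x,G_x,p_x$, and put
$$
e_x=\hat p_x-p_x,\qquad \Delta_x=|\hat L_x-L_x|\vee|\hat G_x-G_x|\vee|e_x|.
$$
Given a slack $\epsilon_n\ge0$, call $x$ *feasible* at level $\tau$ if
$$
\hat L_x\ge\tau\hat p_x-\epsilon_n\qquad\text{and}\qquad\hat G_x\ge(1-\tau)\hat p_x-\epsilon_n.\tag{3.1}
$$
The estimator $\hat x_\tau$ is any feasible point maximizing $\hat p_x$. It is arbitrary if no point is feasible.

We write $a\lesssim_P b$ for $a=O_P(b)$, with outer probabilities and expectations where needed. The model may depend on $n$, provided the constants below do not.

### 3.1. Assumptions

Fix a compact set $\mathcal U\subset(0,1)$ and an $\eta>0$ such that the closed $\eta$-neighborhood $\mathcal U^\eta$ lies in $(0,1)$. Let $c,K,\gamma>0$ and $\alpha\ge1$. The first five conditions are those of [1], with the constants displayed.

**E.1.** *Random sampling.* The observations $X_1,\dots,X_n$ are independent copies of $X$.

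**E.2.** *Regular partial order.* For $0<\bar p\le1$, there is $v(\bar p)>0$ with
$$
\sup_{p_x\ge\bar p}\Delta_x/p_x\lesssim_P\sqrt{v(\bar p)/n}.
$$

**E.3.** *Identification.* For $t\in\mathcal U^\eta$ and $x\in\mathcal Q(t)$,
$$
c\wedge d(x,\mathcal Q^*(t))^\alpha\le K\,(p^*(t)-p_x).
$$

**E.4.** *Continuity.* For $\tau\in\mathcal U$ and $|t-\tau|\le\eta$:

(i) $|p^*(t)-p^*(\tau)|\le K|t-\tau|^\gamma$;

(ii) for each $x_\tau\in\mathcal Q^*(\tau)$, some $x_t\in\mathcal Q^*(t)$ has $d(x_t,x_\tau)\le K|t-\tau|$.

**E.5.** *Empirical modulus.* For every nonrandom choice of radii $r=r(n)>0$,
$$
\omega_n(r):=\sup\{|e_x-e_y|:\ x\in\mathcal Q^*(\mathcal U),\ d(x,y)\le r\}\lesssim_P\phi_n(r)/\sqrt n,
$$
where $\phi_n(r)/r^\kappa$ is nonincreasing for some constant $\kappa<\alpha$.

Increasing $\kappa$ if necessary, we take $\kappa>0$. The monotonicity and concavity of $\phi_n$, also assumed in [1], will not be needed.

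In [1] the slack must satisfy $\epsilon_n\ge\epsilon_n^D(\mathcal U)\wedge\epsilon_n^{D'}$, where, with $0/0=0$,
$$
\epsilon_n^D(V)=2\sup_{z\in\mathcal Q^*(V)}\limsup_{x\to z}\ |\hat L_x-\hat L_z|\vee|\hat G_x-\hat G_z|\vee|\hat p_x-\hat p_z|,
$$
$$
\epsilon_n^{D'}=\sup_{p_x\ge\wp}|\hat L_x/\hat p_x-L_x/p_x|.
$$

The three tacit conditions are as follows.

**T.1.** *The bound in E.2 applies at the estimator.*
$$
\sup_{\tau\in\mathcal U}\Delta_{\hat x_\tau}/(p_{\hat x_\tau}\vee\wp)\lesssim_P\sqrt{v(\wp)/n}.
$$

**T.2.** *Condition E.4(ii) is two-sided and yields arcs.* For $\tau\in\mathcal U$ and $|t-\tau|\le\eta$:

(i) every $z\in\mathcal Q^*(t)$ has $d(z,\mathcal Q^*(\tau))\le K|t-\tau|$;

(ii) the points $x_t$ in E.4(ii) can be chosen continuously in $t$.

**T.3.** *The slack covers nearby levels and both constraints.* With probability tending to one, $\epsilon_n\ge\epsilon_n^D(\mathcal U^\eta)\wedge\tilde\epsilon_n$, where
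$$
\tilde\epsilon_n=\sup_{x\in\mathcal Q^*(\mathcal U)}\Big(\frac{L_x}{p_x}-\frac{\hat L_x}{\hat p_x}\Big)\vee\Big(\frac{G_x}{p_x}-\frac{\hat G_x}{\hat p_x}\Big).
$$

**Comment 3.1.** All three are used in the proof of Theorem 2 of [1]. Its Step 2 applies to $\hat x_\tau$ a consequence of E.2 derived only for $p_x\ge\wp$, which is the role of T.1. Its Step 3 uses T.2(i), and its Step 1 asserts T.2(ii). Step 1 also bounds the jumps along the whole path and, for the second choice of slack, takes $x_\tau$ to satisfy both constraints. This is the role of T.3.

### 3.2. Rate for partial quantile points

**Theorem 1** (Uniform rate). *Assume E.1–E.5 and T.1–T.3. Suppose that $v(\wp)=o(n)$ and $\epsilon_n=o_P(\wp)$, and let $r_n>0$ satisfy $r_n^\alpha\phi_n(1/r_n)\le\sqrt n$. Then*
$$
\sup_{\tau\in\mathcal U}d(\hat x_\tau,\mathcal Q^*(\tau))\lesssim_P\Big(\frac{v(\wp)}n+\frac{\epsilon_n^2}{\wp^2}\Big)^{\frac12\wedge\frac{\gamma}{2\alpha}}\vee r_n^{-1}.
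$$
*Condition T.2(ii) is not needed when $\epsilon_n\ge\tilde\epsilon_n$.*

The requirement $v(\wp)=o(n)$ is weaker than the requirement $v(\wp)=o(n\wp^2)$ of [1]. For a fixed model, $\epsilon_n=o_P(\wp)$ is the standing assumption of [1] that the slack vanishes. In general, it is needed for the bound to tend to zero.

The original proof applies E.5 at a random radius. The next lemma justifies the form of this step that we use. It is immediate if E.5 is understood to hold for all radii simultaneously.

**Lemma 1** (Random radius). *Assume E.1 and E.5, let $r_n$ be as in Theorem 1, and fix $\beta\in(\kappa,\alpha)$. There is $W_n=O_P(1)$ such that*
$$
\omega_n(r)\le W_n\,r_n^{-\alpha}(r_nr)^\beta\qquad\text{for all }r\ge1/r_n.
$$

## 4. Additional issues

### 4.1. When the tacit conditions hold

Suppose that $\sup_x\Delta_x\lesssim_P\sqrt{v_0/n}$, as happens when the upper and lower sets of points form a suitably measurable VC class. Then E.2 and T.1 both hold with $v(\bar p)=v_0/\bar p^2$. For a fixed model, T.1 only prevents the estimator from escaping to infinity.

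**Proposition 1.** *Suppose that the model and $v$ do not depend on $n$, that $r_n\to\infty$, and that the hypotheses of Theorem 1 other than T.1 hold. Then T.1 holds if and only if $\sup_{\tau\in\mathcal U}d(\hat x_\tau,\mathcal Q^*(\tau))=O_P(1)$. In particular, T.1 is necessary for the conclusion of Theorem 1, and it is automatic if $d$ is bounded.*

Condition T.2(i) holds whenever E.4(ii) is imposed on $\mathcal U^\eta$ rather than on $\mathcal U$. If the quantile points are also unique, T.2(ii) holds as well. Without uniqueness, completeness can take its place (Comment A.1).

If $x$ is not an atom and $p_x,\hat p_x>0$, then $G_x/p_x=1-L_x/p_x$ and $\hat G_x/\hat p_x\ge1-\hat L_x/\hat p_x$. So when no quantile point is an atom, $\tilde\epsilon_n\le\epsilon_n^{D'}$ with probability tending to one, and the choice $\epsilon_n\ge\epsilon_n^{D'}$ satisfies T.3.

### 4.2. Comparison with earlier arguments

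Two ideas are taken from [1]: comparing the estimator with a feasible quantile point at a nearby level, and applying E.3 at the population level of the estimator. Turning bounds at fixed radii into a simultaneous bound, and then solving for the error, is the device of Kim and Pollard [5, Section 4]. Combining a growth condition with a perturbed feasible set is standard in optimization; see Bonnans and Shapiro [2, Chapter 4].

The savings come in three places.

1. The technical lemma in Appendix B of [1], with its three functions and three tolerances, is replaced by the definition of connectedness.
2. The interval (2.1) locates the estimator directly from (3.1). No rate theorem for estimated quantile indices is needed, and atoms require no separate treatment.
3. The rest is a single inequality. Its solution (A.3) holds in finite samples and does not involve $\tau$, so uniformity needs no further argument.

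## 5. Illustrative examples

The examples below show that no part of T.1–T.3 can be omitted. They play no role in the proof of Theorem 1.

All are variations on one model. Let $A$ and $B$ be disjoint copies of $[0,1]$, let $X$ be uniform on $A\cup B$, and let every point of $A$ precede every point of $B$. Each further point $x$ lies above a set $A_x\subset A$ and below a set $B_x\subset B$. There are no other strict relations.

The further points are $x_t$, $0<t<1$, with sets $[0,t]$ and $[t,1]$, and a point $o$ with both sets empty. Put $d(x_s,x_t)=|s-t|$, and let all other nonzero distances equal one.

Then $\mathcal Q^*(t)=\{x_t\}$ and $p^*(t)=1/2$. The point $o$ is always feasible, and with probability tending to one no point of $A\cup B$ is. Conditions E.1–E.5 hold with $v$ independent of $n$, $\alpha=\gamma=1$, $\phi_n(r)=1+\sqrt r$ and $r_n=\sqrt n/2$. This remains true in each example, where the printed theorem would give an error of order $n^{-1/2}$.

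**Example 1** (Without T.1). Let $\mathcal U=\{1/2\}$ and $\epsilon_n=\epsilon_n^{D'}$. For each $k\ge1$ and each pair of $k$-element sets $A_x,B_x$, add a point $x$ of weight $k$. Give the old points weight one. The distance from a new point to any other point is the larger of their weights.

New points have $p_x=0$, so E.2 does not involve them. Those within distance $r$ of $x_{1/2}$ have $\hat p_x\le1\wedge(2r/n)\le\sqrt{2r/n}$, so E.5 persists. Taking equally many observations from $A$ and from $B$, as many as possible, gives a feasible point with $\hat p_x\to_P1$. Hence $d(\hat x_{1/2},x_{1/2})\to_P\infty$.

**Example 2** (Without T.2(i)). Let $\mathcal U=\{1/2\}$ and $\epsilon_n=\epsilon_n^{D'}$. For each $t\ne1/2$, add a twin of $x_t$ with the same two sets, at distance one from every other point. Almost surely the empirical counts are constant for $t$ near $1/2$. So with probability tending to one, some maximizer is a twin, and its error is one.

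**Example 3** (Jumps measured only on $\mathcal U$). In the basic model, let $\mathcal U=\{\tau\}$ with $\tau$ irrational. Then $\epsilon_n^D(\mathcal U)=0$ almost surely, so the printed statement allows $\epsilon_n=0$. Feasibility of $x_t$ now means $\hat L_{x_t}=\tau\hat p_{x_t}$, which is impossible when $\hat p_{x_t}>0$. Thus $\hat x_\tau=o$ with probability tending to one.

**Example 4** (Without T.2(ii)). Let $A$ and $B$ be copies of $\{1,2\}\times\{1,2,\dots\}$, with mass $2^{-k}/4$ at $(i,k)$. Replace the points $x_t$ by the pairs $x=(a_1,a_2)$ of irrationals in $(0,1)$, with the maximum distance. Put $(i,k)$ in $A_x$ if the $k$th binary digit of $a_i$ is one, and in $B_x$ otherwise.

Then $p_x=1/2$, and $\mathcal Q^*(t)=\{x:a_1+a_2=2t\}$ for $1/5<t<4/5$. On this range E.4 and T.2(i) hold. The square roots of the masses are summable, so $\sup_x\Delta_x\lesssim_Pn^{-1/2}$.

A sample involves finitely many digits, each locally constant in $x$. Hence $\epsilon_n^D(\mathcal U^\eta)=0$, and $\epsilon_n=0$ satisfies T.3. At an irrational level in $(1/5,4/5)$, the estimator fails as in Example 3.

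**Example 5** (The slack $\epsilon_n^{D'}$ at an atom). In the basic model, give $A$ and $B$ mass $2/5$ each. Replace the points $x_t$ with $t\ge1/2$ by one point $z$ of mass $1/5$, with $A_z=[0,1/2]$, $B_z=\varnothing$ and $d(z,x_t)=1/2-t$. Then $\mathcal Q^*(t)=\{z\}$ for $t\ge1/2$. Take $\mathcal U=[1/4,3/4]$ and $\epsilon_n=\epsilon_n^{D'}$.

Condition on the empirical mass of $z$ being $1/5-h$, with $\lambda\le\sqrt n\,h\le2\lambda$. For each $\lambda>0$, this event has positive limiting probability. The remaining observations are uniform on $A\cup B$, and $\hat L_z/\hat p_z=L_z/p_z=1$. Therefore $\epsilon_n=O_P(n^{-1/2})$ and, at $\tau=1/2+h$,
$$
\sup_{t<1/2}(\hat L_{x_t}-\tau\hat p_{x_t})\le-\tfrac25h+O_P(n^{-1/2}),\qquad
\hat G_z-(1-\tau)\hat p_z=-\tfrac9{40}h+O_P(n^{-1/2}),
$$
with all constants free of $\lambda$. For large $\lambda$, only $o$ is feasible at this level, with probability bounded away from zero.

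## 6. Conclusions

The rate for partial quantile points rests on two facts. Near every quantile point there is a feasible quantile point, and the estimator lies on a quantile surface of nearly the right level. Both follow from the covering of the comparable observations by those below and those above. Transitivity and antisymmetry are never used in the proof, so Theorem 1 also holds for general binary relations.

## Appendix A: Section 3 proofs

**Proof of Theorem 1.** Let $\delta$ be the larger of the suprema in T.1 and in E.2 with $\bar p=\wp$. Thus $\Delta_x\le\delta(p_x\vee\wp)$ at every quantile point and every $\hat x_\tau$. Put $u=4\delta+2\epsilon_n/\wp$, so that $u=o_P(1)$. With probability tending to one, the inequality in T.3 holds and
$$
u\le\eta,\qquad 2K(Ku^\gamma+\delta)<c.\tag{A.1}
$$
Fix such a sample and a level $\tau\in\mathcal U$, and write $\hat x=\hat x_\tau$. Note that $\delta\le1/4$.

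*Step* 1. *A feasible neighbor.* We claim that for each $x_\tau\in\mathcal Q^*(\tau)$ there is a feasible $y\in\mathcal Q^*(t)$ with $|t-\tau|\le u$ and $d(y,x_\tau)\le2Ku$. If $\epsilon_n\ge\tilde\epsilon_n$, take $y=x_\tau$.

Otherwise $\epsilon_n\ge\epsilon_n^D(\mathcal U^\eta)$. Since $\hat L_x+\hat G_x\ge\hat p_x$, the sets
$$
S_+=\{x:\hat L_x\ge\tau\hat p_x\},\qquad S_-=\{x:\hat G_x\ge(1-\tau)\hat p_x\}
$$
cover $\mathcal S$. For $x\in\mathcal Q^*(t)$,
$$
\hat L_x-\tau\hat p_x\ge(t-\tau-2\delta)p_x,\qquad \hat G_x-(1-\tau)\hat p_x\ge(\tau-t-2\delta)p_x.
$$
So the arc $\{x_t:|t-\tau|\le2\delta\}$ of T.2(ii) has one end in $S_+$ and the other in $S_-$. Being connected, it contains a point $y$ in the closure of both. At $y$, each of $\hat L,\hat G,\hat p$ jumps by at most $\epsilon_n/2$, so $y$ satisfies (3.1).

*Step* 2. *The level of the estimator.* By Step 1, $\hat p_{\hat x}\ge\hat p_y\ge(1-\delta)\wp$. If $p_{\hat x}<\wp$, this gives $p_{\hat x}\ge(1-2\delta)\wp$. Hence in all cases $p_{\hat x}\ge\wp/2$ and $\Delta_{\hat x}\le2\delta p_{\hat x}$. Now (3.1) yields
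$$
L_{\hat x}\ge(\tau-u)p_{\hat x},\qquad G_{\hat x}\ge(1-\tau-u)p_{\hat x}.
$$
Thus $I_{\hat x}$ meets $[\tau-u,\tau+u]$. By (2.1), $\hat x\in\mathcal Q(s)$ for some $s$ with $|s-\tau|\le u$.

*Step* 3. *The inequality.* Let $R=d(\hat x,\mathcal Q^*(\tau))$ and suppose that $R>2Ku\vee r_n^{-1}$. Choose $x_\tau\in\mathcal Q^*(\tau)$ within $2R$ of $\hat x$, and let $y\in\mathcal Q^*(t)$ be its feasible neighbor. Both $\hat x$ and $y$ lie within $2R$ of $x_\tau$. Also, T.2(i) gives $d(\hat x,\mathcal Q^*(s))\ge R-Ku\ge R/2$. Using E.3, then $\hat p_{\hat x}\ge\hat p_y$, then E.4(i), we obtain
$$
\begin{aligned}
K^{-1}\big(c\wedge(R/2)^\alpha\big)&\le p^*(s)-p_{\hat x}\\
&\le p^*(s)-p^*(t)+e_{\hat x}-e_y\\
&\le2Ku^\gamma+2\big(\delta\wedge\omega_n(2R)\big).
\end{aligned}\tag{A.2}
$$
By (A.1), the minimum on the left is not $c$. So $R^\alpha\le C(u^\gamma\vee\omega_n(2R))$, with $C$ depending only on $K$ and $\alpha$. By Lemma 1, either $R^\alpha\le Cu^\gamma$ or $(r_nR)^{\alpha-\beta}\le2^\beta CW_n$. In every case,
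$$
d(\hat x_\tau,\mathcal Q^*(\tau))\le2Ku\ \vee\ (Cu^\gamma)^{1/\alpha}\ \vee\ r_n^{-1}\big(1\vee2^\beta CW_n\big)^{1/(\alpha-\beta)}.\tag{A.3}
$$
The right side does not depend on $\tau$. Since $W_n=O_P(1)$, $u\le1$ and $u\lesssim_P(v(\wp)/n+\epsilon_n^2/\wp^2)^{1/2}$, the theorem follows. ∎

**Proof of Lemma 1.** For $j\ge0$, put $b_j=2^{j\kappa}r_n^{-\alpha}$ and $Z_j=\omega_n(2^j/r_n)/b_j$. Since $\omega_n$ is nondecreasing, the stated inequality holds with
$$
W_n=2^\beta\sum_{j\ge0}2^{-j(\beta-\kappa)}Z_j.
$$
Moreover, $\phi_n(2^j/r_n)/\sqrt n\le b_j$. If E.5 holds in expectation, as in [7, Theorem 3.2.5], then $EW_n=O(1)$ and we are done.

To cover bounds that hold only in probability, we use Hoffmann-Jørgensen's inequality [7, Proposition A.1.5]. It gives universal constants $C_0$ and $\theta_0\in(0,1/2)$ such that, for independent centered processes $Y_i$ with supremum norm at most $a$,
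$$
P\Big(\Big\|\sum_iY_i\Big\|>M\Big)\le\theta_0\quad\Longrightarrow\quad E\Big\|\sum_iY_i\Big\|\le C_0(M+a).
$$
Fix $\theta\in(0,\theta_0]$. Because E.5 holds along every sequence of radii, there is $M>0$ with $\sup_jP(Z_j>M)\le\theta$ for all large $n$. If $Mb_j\ge1/(2n)$, the inequality applies with $a=2/(nb_j)\le4M$ and gives $EZ_j\le5C_0M$.

The remaining indices, if any, are $0,\dots,J$ for some finite $J$. On the event $\{Z_J\le M\}$, each difference $\hat p_x-\hat p_y$ entering $Z_J$ is the unique multiple of $1/n$ at distance less than $1/(2n)$ from its mean. Hence each $Z_j$ with $j\le J$ is constant on this event. The constant is at most $M$, because $\theta<1/2$ forces the event to meet $\{Z_j\le M\}$.

Markov's inequality for the sum over the other indices now gives $P(W_n>C_1M/\theta)\le2\theta$, with $C_1$ depending only on $\beta$ and $\kappa$. ∎

**Comment A.1** (Completeness in place of arcs). Suppose that E.4(ii) holds on $\mathcal U^\eta$ and that $\Gamma=\{(t,x):t\in\mathcal U^\eta,\ x\in\mathcal Q^*(t)\}$ is complete for the metric $\rho=K|t-t'|\vee d(x,x')$. Then T.2(ii) can be omitted.

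We use Ekeland's principle [4]. If $f$ is bounded and continuous on a complete metric space $(F,\rho)$ and $w_0\in F$, then some $w\in F$ satisfies $\rho(w_0,w)\le f(w)-f(w_0)$ and $\rho(w,w')>f(w')-f(w)$ for all $w'\ne w$.

In Step 1, take $F=\{(t,x)\in\Gamma:|t-\tau|\le2\delta,\ x\in\overline{S_-}\}$, $f(t,x)=Kt$ and $w_0=(\tau-2\delta,x_{\tau-2\delta})$. The resulting $w=(t,y)$ has $d(y,x_\tau)\le6K\delta\le2Ku$. If $t=\tau+2\delta$, then $y\in S_+$. Otherwise, E.4(ii) gives pairs $(t',x')\in\Gamma$ with $t'\downarrow t$ and $d(x',y)\le K(t'-t)$. These pairs lie outside $F$, so $x'\in S_+$. In both cases $y\in\overline{S_+}\cap\overline{S_-}$, as Step 1 requires.

## Appendix B: Section 4 proofs

**Proof of Proposition 1.** The "only if" part follows from Theorem 1. For the converse, suppose that the errors are uniformly bounded in probability. For fixed $r>0$, E.5 gives $\omega_n(r)\lesssim_Pr^\kappa r_n^{\kappa-\alpha}\to0$. Together with E.2 at the quantile points, this yields $\sup_{\tau\in\mathcal U}|e_{\hat x_\tau}|=o_P(1)$.

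Step 1 above involves only quantile points, so it holds with $\delta$ defined by E.2 alone. It gives $\inf_{\tau\in\mathcal U}\hat p_{\hat x_\tau}\ge\wp-o_P(1)$. Hence $\inf_{\tau\in\mathcal U}p_{\hat x_\tau}\ge\wp/2$ with probability tending to one. Condition E.2 with $\bar p=\wp/2$ now implies T.1, because $v(\wp/2)/v(\wp)$ is a constant. ∎
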